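\documentclass[a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sign}{sign}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\inner}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Norm attaining operators between $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

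\subjclass[2020]{Primary 46B04; Secondary 46B20, 46L05}
\keywords{Norm attaining operator, $C^*$-algebra, Johnson-Wolfe theorem, Bishop-Phelps-Bollob\'as property.}

\begin{abstract}
We prove that the norm attaining operators from a unital $C^*$-algebra into an arbitrary $C^*$-algebra are dense, and that this is false if the domain is not required to have a unit.
\end{abstract}

\maketitle

We begin by fixing some notation. Banach spaces are complex unless we say otherwise, and $\LL(X,Y)$ is the space of bounded linear operators from $X$ into $Y$. For a Hilbert space $H$, the algebras of bounded and of compact operators on $H$ are denoted by $\LL(H)$ and $\KK(H)$. A \emph{contraction} is an element of norm at most one, and $\UU(A)$ is the unitary group of a unital $C^*$-algebra $A$. An operator $T\in\LL(X,Y)$ \emph{attains its norm at} $x\in X$ if $\|x\|=1$ and $\|T(x)\|=\|T\|$.

Bishop and Phelps \cite{BP} proved that every continuous linear functional is a norm limit of norm attaining ones. Bollob\'as \cite{Bol} added that a functional and a point at which it almost attains its norm can be approximated simultaneously. For operators, density may fail, as Lindenstrauss \cite{Lind} discovered in 1963. It holds whenever the domain has the Radon-Nikod\'ym property \cite{Bou}, but no infinite-dimensional $C^*$-algebra has this property. An account of the subject can be found in \cite{A-survey}. The operator version of the theorem of Bollob\'as was formulated in 2008 by Acosta, Aron, Garc\'{\i}a and Maestre.

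\begin{definition}[\cite{AAGM}]
A pair $(X,Y)$ has the \emph{Bishop-Phelps-Bollob\'as property} if to each $\eps>0$ there corresponds $\delta>0$ such that the following holds. Whenever $\|T\|=\|x_0\|=1$ and $\|T(x_0)\|>1-\delta$, some norm-one $S\in\LL(X,Y)$ with $\|S-T\|<\eps$ attains its norm at a point $x$ with $\|x-x_0\|<\eps$.
\end{definition}

In 1979, Johnson and Wolfe \cite{JW} showed that, for real scalars, the norm attaining operators are dense in $\LL(C(K_1),C(K_2))$ for all compact Hausdorff spaces $K_1$ and $K_2$. The Bishop-Phelps-Bollob\'as property of these real pairs was obtained in \cite{ABCCKLLM}. The complex case, that is, the case of commutative unital $C^*$-algebras, stayed open until 2026. Garc\'{\i}a, Maestre and Rodr\'{\i}guez-Vidanes \cite{GMR} then proved density, and Dantas and del R\'{\i}o \cite{DR} proved the Bishop-Phelps-Bollob\'as property.

More general domains can be allowed if the operator or the range is special. Asplund operators with values in $C_0(L)$, or in a uniform algebra, are limits of norm attaining operators \cite{ACK,CGK}, and so are all operators with values in $C(K)$ when $K$ is extremally disconnected \cite{ADLM}. In all these results the range is commutative. The range can be arbitrary for weakly compact operators defined on $C(K)$ or $C_0(L)$ \cite{Sch,ACKP}. Finally, the uniform complex convexity of $L_1(\mu)$ gives the Bishop-Phelps-Bollob\'as property for operators from $C_0(L)$ into $L_1(\mu)$ \cite{A}, and Kim, Lee and Mart\'{\i}n \cite{KLM} used it to obtain the analogous property for bilinear forms on $C_0(L_1)\times C_0(L_2)$.

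This leaves the noncommutative form of the Johnson-Wolfe problem: are the norm attaining operators between two $C^*$-algebras dense? As far as we know, the answer was unknown even for operators from $\LL(\ell_2)$ into itself. We show that it is affirmative if the domain has a unit, and negative in general.

\begin{theorem}\label{thm:main}
There is a universal constant $c>0$ with the following property. Let $A$ be a unital $C^*$-algebra, let $B$ be any $C^*$-algebra and let $0<\eps<1$. If $T\in\LL(A,B)$ and $u\in\UU(A)$ satisfy $\|T\|=1$ and $\|T(u)\|>1-c\,\eps^{100}$, then there is $S\in\LL(A,B)$ such that
\[
\|S(u)\|=\|S\|=1\qquad\text{and}\qquad \|S-T\|<\eps .
\]
In particular, the operators which attain their norm at a unitary are dense in $\LL(A,B)$.
\end{theorem}

No complete boundedness is assumed, and we have not tried to optimize the exponent. When $A$ and $B$ are commutative, we recover the theorem of \cite{GMR}. Let us single out the case $A=B$.

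\begin{corollary}
Every operator on a unital $C^*$-algebra is a norm limit of norm attaining operators. This applies, in particular, to $\LL(H)$ and to all von Neumann algebras.
\end{corollary}

The second theorem shows that neither the unit of $A$ nor the condition that $u$ be unitary can be omitted, even for commutative domains. In particular, the result of \cite{DR} does not extend to noncommutative ranges.

\begin{theorem}\label{thm:example}
Let $B$ be a $C^*$-algebra with $\KK(\ell_2)\subset B\subset\LL(\ell_2)$.
\begin{enumerate}
\item[(a)] The norm attaining operators are not dense in $\LL(C_0[0,\infty),B)$.
\item[(b)] The pair $(C[0,1],B)$ fails the Bishop-Phelps-Bollob\'as property.
\end{enumerate}
\end{theorem}

Our starting point is the method of \cite{KLM}, which has two parts. One is that convexity turns almost norm attainment into localization: an operator from $C_0(L)$ into $L_1(\mu)$ which almost attains its norm on a Borel set is small off that set (this is \cite[Lemma~2.3]{A}). Lemmas \ref{lem:local} and \ref{lem:polar} below play this role here. The other is a rank-one perturbation, which forces the almost norming points of the new operator to resemble the given one. From \cite{JW,GMR} we take the scheme of reducing the defect $\|T\|-\|T(1)\|$ repeatedly, on smaller and smaller open sets of pure states.

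For a noncommutative range, however, cutting the operator or changing its phase is no longer a small perturbation. Instead, each unitary that competes with $1$ will be penalized by adding a small, almost positive term to $T$. The main work is to show that only a controlled number of such penalties is needed.

We turn to the proofs, which require five lemmas. The standard facts on $C^*$-algebras that we use can be found in \cite{Tak}. We use repeatedly the Russo-Dye theorem \cite{RD}, according to which the unit ball of a unital $C^*$-algebra is the closed convex hull of its unitaries. Thus the norm of an operator or a functional on $A$ can be computed on $\UU(A)$.

First, we need a way to measure how far an operator is from attaining its norm. For $T\in\LL(X,\LL(H))$ with $\|T\|\leq1$, put
\[
D(x,\xi,\eta)=\|\xi\|^2+\|\eta\|^2-2\re\inner{T(x)\xi,\eta}\qquad(x\in X,\ \xi,\eta\in H).
\]
This is an affine function of $x$. If $\|x\|\leq 1$, it is a nonnegative quadratic form in $(\xi,\eta)$, bounded by $(\|\xi\|+\|\eta\|)^2$, and therefore
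\begin{equation}\label{eq:lip}
D(x,\xi+u,\eta+v)^{1/2}\leq D(x,\xi,\eta)^{1/2}+\|u\|+\|v\|.
\end{equation}

\begin{lemma}\label{lem:local}
If $\|x+y\|\leq1$ and $\|x-y\|\leq 1$, then $\|T(y)\xi\|^2\leq D(x,\xi,\eta)$ and $\|T(y)^*\eta\|^2\leq D(x,\xi,\eta)$.
\end{lemma}

\begin{proof}
The parallelogram law gives $\|T(x)\xi\|^2+\|T(y)\xi\|^2\leq\|\xi\|^2$, while
\[
D(x,\xi,\eta)=\|\xi\|^2-\|T(x)\xi\|^2+\|T(x)\xi-\eta\|^2 .
\]
The second inequality is symmetric.
\end{proof}

Second, we need the corresponding fact for functionals. From now on, $A$ is a unital $C^*$-algebra acting in its universal representation on a Hilbert space $\HH$, and $A'$ is its commutant. By the polar decomposition, every $G\in A^*$ can be written as
\[
G(x)=\inner{x\Omega,\widetilde\Omega},\qquad \Omega,\widetilde\Omega\in\HH,\quad \|\Omega\|^2=\|\widetilde\Omega\|^2=\|G\| .
\]
We call $(\Omega,\widetilde\Omega)$ a \emph{polar pair} for $G$. Our substitute for the complex convexity of $L_1(\mu)$ is the identity
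\begin{equation}\label{eq:polar}
2\|G\|-2\re G(z)=\|z\Omega-\widetilde\Omega\|^2\qquad(z\in\UU(A)).
\end{equation}

Let $P(B)$ be the set of pure states of $B$, with the relative weak$^*$ topology. For $\omega\in P(B)$, let $H_\omega$ and $\xi_\omega$ be the Hilbert space and the cyclic unit vector of its GNS representation. We omit the name of a representation when it is applied to a vector. Kadison's transitivity theorem says that $B\xi_\omega=H_\omega$. The next lemma adapts the semicontinuity argument of \cite{JW,GMR}.

\begin{lemma}\label{lem:polar}
Let $\Gamma\in\LL(A,B)$, let $U\subset P(B)$ be nonempty and open, and let $\gamma>0$. There are $v\in\UU(A)$ and a nonempty open set $V\subset U$ such that
\[
|\omega(\Gamma(vx))-\inner{x\Omega,\Omega}|\leq\gamma\|x\|\qquad(x\in A)
\]
whenever $\omega\in V$ and $(\Omega,\widetilde\Omega)$ is a polar pair for $\omega\circ\Gamma$.
\end{lemma}

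\begin{proof}
Let $s=\sup_{\omega\in U}\|\omega\circ\Gamma\|$ and take $\gamma_1>0$ with $2s\gamma_1\leq\gamma^2$. For a suitable unitary $v$, the open set $V=\{\omega\in U:\re\omega(\Gamma(v))>s-\gamma_1\}$ is nonempty. If $\omega\in V$, then \eqref{eq:polar} gives $\|v\Omega-\widetilde\Omega\|^2\leq2\gamma_1$. Hence the difference to be estimated, which equals $\inner{x\Omega,v^*\widetilde\Omega-\Omega}$, has modulus at most $\sqrt{2s\gamma_1}\,\|x\|$.
\end{proof}

Third, Urysohn's lemma is replaced by the excision theorem of Akemann, Anderson and Pedersen \cite[Proposition~2.2]{AAP}: for $\omega_0\in P(B)$ there is a net of positive contractions $e_i\in B$ with $\omega_0(e_i)=1$ and $\|e_ibe_i-\omega_0(b)e_i^2\|\to0$ for every $b\in B$.

\begin{lemma}\label{lem:excision}
Let $U$ be a neighbourhood of $\omega_0$ in $P(B)$ and let $\alpha>0$. There is a positive contraction $e\in B$ with $e\xi_{\omega_0}=\xi_{\omega_0}$ and with the following property: if $\xi$ is a unit vector in an irreducible representation of $B$ and $\|e\xi\|\geq\alpha$, then the vector state defined by $e\xi/\|e\xi\|$ belongs to $U$.
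\end{lemma}

\begin{proof}
Suppose that $U$ contains every pure state which differs from $\omega_0$ by less than $\rho$ at $b_1,\dots,b_l$. Take $e=e_i$ such that $\|eb_je-\omega_0(b_j)e^2\|<\rho\alpha^2$ for $j=1,\dots,l$.
\end{proof}

The fourth lemma says that if an operator almost attains its norm at many unitaries whose average is close to $1$, then it almost attains its norm at a single unitary close to $1$. Multiplying independent copies, as we do, is in the spirit of the exponential formula for numerical ranges in Banach algebras \cite{BD}. We need the noncommutative little Grothendieck inequality of Pisier and Haagerup (\cite{Pis}, \cite[Appendix]{Haa}): if $R\in\LL(A,H)$ and $a$ is an $A$-valued random variable with finitely many values, then
\begin{equation}\label{eq:GT}
\E\|R(a)\|^2\leq\|R\|^2\bigl(\|\E\, a^*a\|+\|\E\, aa^*\|\bigr).
\end{equation}

\begin{lemma}\label{lem:average}
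Let $T\in\LL(A,\LL(H))$ with $\|T\|\leq1$, let $t>0$ and $0<\theta\leq1/2$. Let $(z,\xi,\eta)$ be a random variable with finitely many values in $\UU(A)\times H\times H$, and write $\bar\xi=\E\xi$, $\bar\eta=\E\eta$. Suppose that $\|1-\E z\|\leq\theta^2$ and that, for all the values of the variable,
\[
\|\xi-\bar\xi\|\leq2t,\qquad\|\eta-\bar\eta\|\leq2t,\qquad D(z,\xi,\eta)\leq t^2 .
\]
Then there is $w\in\UU(A)$ with $\|w-1\|\leq2\theta^2$ and
\[
D(w,\bar\xi,\bar\eta)\leq2\,\E D(z,\xi,\eta)+200\,\theta t^2 .
\]
\end{lemma}

\begin{proof}
The contraction $\E z$ is invertible, and its polar decomposition has the form $\E z=w(1-b)$ with $w\in\UU(A)$ and $0\leq b\leq\theta^2$. Clearly $\|w-1\|\leq2\theta^2$. Replacing $T$ by $T(w\,\cdot)$ and $z$ by $w^*z$, we may suppose that $\E z=1-b$. We have to estimate $\varphi(1)$, where $\varphi(x)=D(x,\bar\xi,\bar\eta)$.

By \eqref{eq:lip}, $\varphi(1-b)=\E\varphi(z)\leq25t^2$. If $0<\lambda\leq1/2$ and $0\leq\lambda p\leq b$, then $1-b=\lambda(1-p)+(1-\lambda)x$, where $x=1-(b-\lambda p)/(1-\lambda)$ is a contraction. Since $\varphi(x)\geq 0$, it follows that
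\begin{equation}\label{eq:phi}
\varphi(1-p)\leq25t^2/\lambda .
\end{equation}
In particular, $\varphi(1)\leq50t^2$.

Put $a=z-1$, $u=\xi-\bar\xi$ and $v=\eta-\bar\eta$, and let $(z_i,a_i,u_i,v_i)$, $i=1,2$, be independent copies of $(z,a,u,v)$. Expanding, and using independence together with $\E u=\E v=0$ and $\E z=1-b$, we obtain
\begin{align*}
0&\leq\E D(z_1z_2,\ \bar\xi+u_1+u_2,\ \bar\eta+v_1+v_2)\\
&=2\,\E D(z,\xi,\eta)-\varphi(1)-2\re(I_1-I_2-I_3+I_4),
\end{align*}
where
\begin{align*}
I_1&=\inner{T(b^2)\bar\xi,\bar\eta},\\
I_2&=\E\inner{T(zb+bz)\bar\xi,v}+\E\inner{T(zb+bz)u,\bar\eta},\\
I_3&=\E\inner{T(zb+bz)u,v},\\
I_4&=\E\inner{T(a_1a_2)u_1,v_2}+\E\inner{T(a_1a_2)u_2,v_1}.
\end{align*}

Since $1-\theta^{-4}b^2$ is a contraction, $0\leq\varphi(1-\theta^{-4}b^2)=\varphi(1)+2\theta^{-4}\re I_1$. Thus $-2\re I_1\leq50\theta^4t^2\leq7\theta t^2$.

To estimate $I_2$, let $b'=\theta^{-2}b$. Both $z(1-b')+zb'$ and $z(1-b')-zb'$ are contractions, so Lemma~\ref{lem:local} gives
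\[
\E\|T(zb')\bar\xi\|^2\leq\E\varphi(z(1-b'))=\varphi\bigl((1-b)(1-b')\bigr)\leq50t^2\theta^{-2}.
\]
The last inequality is \eqref{eq:phi} with $p=b+b'-bb'$ and $\lambda=\theta^2/2$. Hence $\E\|T(zb)\bar\xi\|^2\leq50\theta^2t^2$. The same argument gives this bound for $T(bz)\bar\xi$, $T(zb)^*\bar\eta$ and $T(bz)^*\bar\eta$, and so $|I_2|\leq60\theta t^2$.

Obviously $|I_3|\leq8\theta^2t^2\leq4\theta t^2$. Finally, $\E\,a^*a=\E\,aa^*=2b$. With the first copy fixed, the operator $x\mapsto T(a_1x)u_1$ has norm at most $4t$. By \eqref{eq:GT}, the first summand of $I_4$ therefore has modulus at most $2t\cdot4t\cdot2\theta$. The second one is treated in the same way with the second copy fixed, so $|I_4|\leq32\theta t^2$. Adding these estimates finishes the proof.
\end{proof}

The last lemma is a consequence of the comparison between the norm distance and the Bures distance of positive functionals \cite{Bur}. We include a proof of the version that we need.

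\begin{lemma}\label{lem:bures}
Let $\sigma,\Omega\in\HH$ and $g\in\UU(A)$, and put
\[
\kappa=\sup\bigl\{|\inner{x'(g-1)\Omega,\sigma}|:x'\in A',\ \|x'\|\leq1\bigr\}.
\]
Then $\inf\bigl\{\|(z-1)\sigma\|^2+\|(z-g)\Omega\|^2:z\in\UU(A)\bigr\}\leq4\kappa$.
\end{lemma}

\begin{proof}
The algebra $M=M_2(A')$ acts on $\HH\oplus\HH$, and its commutant is $\{x\oplus x:x\in A''\}$. Let $f_1$ and $f_2$ be the positive functionals on $M$ defined by the vectors $p_1=(\sigma,\Omega)$ and $p_2=(\sigma,g\Omega)$. They agree on diagonal matrices, and each of the two off-diagonal entries contributes at most $\kappa$ to their difference. So $\|f_1-f_2\|\leq2\kappa$.

Let $f=f_1+(f_1-f_2)_-=f_2+(f_1-f_2)_+$, and let $(\pi,\Xi)$ be its GNS representation. As $f_i\leq f$, there are positive contractions $s_i\in\pi(M)'$ such that $f_i=\inner{\pi(\cdot)s_i\Xi,s_i\Xi}$. From $(1-s_i)^2\leq1-s_i^2$ we get $\|\Xi-s_i\Xi\|^2\leq\|f-f_i\|$. Therefore
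\[
\|s_1\Xi-s_2\Xi\|^2\leq2\|f-f_1\|+2\|f-f_2\|=2\|f_1-f_2\|\leq4\kappa .
\]
Define partial isometries $V_i$ by $V_i(mp_i)=\pi(m)s_i\Xi$ for $m\in M$, and $V_i=0$ on $(Mp_i)^\perp$. They intertwine the two representations of $M$, so $V_2^*V_1=x\oplus x$ for a contraction $x\in A''$. Then
\[
\re\bigl(\inner{x\sigma,\sigma}+\inner{x\Omega,g\Omega}\bigr)=\re\inner{s_1\Xi,s_2\Xi}\geq\|\sigma\|^2+\|\Omega\|^2-2\kappa .
\]
By the theorems of Kaplansky and Russo-Dye, this inequality holds, up to an arbitrarily small error, with some $z\in\UU(A)$ in place of $x$. It remains to expand the squares in the statement.
\end{proof}

The heart of the proof of Theorem~\ref{thm:main} is the following reduction of the defect.

\begin{proposition}\label{prop:step}
There is a universal constant $\eps_0>0$ with the following property. Let $0<\eps\leq\eps_0$ and $\delta=\eps^{100}$. If $T\in\LL(A,B)$ satisfies $\|T\|=1$ and $\|T(1)\|\geq1-\delta$, then there is $S\in\LL(A,B)$ such that
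\begin{equation}\label{eq:good}
\|S-T\|\leq2\eps,\qquad\|S\|\geq1,\qquad\|S(1)\|\geq\|S\|-\tfrac{99}{100}\,\delta .
\end{equation}
\end{proposition}

\begin{proof}
Suppose that no operator satisfies \eqref{eq:good}. We use the parameters
\begin{gather*}
t=\sqrt{\delta/\eps},\qquad\mu=\eps\sqrt\delta,\qquad\gamma=\delta^2,\qquad\theta=\eps^2,\\
\tau=\eps^5,\qquad n=\lceil\eps^{-10}\rceil,\qquad\Lambda=(n/\tau)^2 .
\end{gather*}
All the numerical inequalities below hold once $\eps_0$ is small enough. For instance,
\begin{equation}\label{eq:mass}
16\,n\Lambda t^2\leq128\,\eps^{59}\leq\eps^{51}=\mu .
\end{equation}
Fix a state $\psi$ of $A$, put $h=T(1)/\|T(1)\|$, and consider the nonempty open set
\[
U_0=\{\omega\in P(B):\omega(h^*h)>1-\gamma\}.
\]
We write $D_\omega$ for the function $D$ associated with $T$ acting on $H_\omega$. For $\omega\in U_0$ we have
\begin{equation}\label{eq:base}
D_\omega(1,\xi_\omega,h\xi_\omega)\leq2-2(1-\delta)(1-\gamma)\leq t^2 .
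\end{equation}

\medskip
\noindent\emph{Step 1. Let $U\subset U_0$ be nonempty and open, and let $N\in\LL(A,B)$. Suppose that, for every $\omega\in U$, the functional $\omega\circ N$ is within distance $\gamma$ of a positive functional of norm at most $\mu$. Then there are $\omega\in U$, $y\in\UU(A)$ and $\xi,\eta\in H_\omega$ such that}
\begin{equation}\label{eq:competitor}
\begin{gathered}
\|\xi-\xi_\omega\|<t,\qquad\|\eta-h\xi_\omega\|<t,\\
D_\omega(y,\xi,\eta)<\delta/16,\qquad\re\omega(N(1-y))<\delta .
\end{gathered}
\end{equation}

Pick $\omega_0\in U$ and let $m=\re\omega_0(N(1))$, so that $m\geq-\gamma$. Shrinking $U$ around $\omega_0$, we may suppose that $|\re\omega(N(1))-m|<\gamma$ on $U$. Take $0<\alpha<1/2$ with $\alpha^2\|N\|\leq\mu$, and let $e$ be given by Lemma~\ref{lem:excision}. If $x$ is a contraction and $\xi$ is a unit vector in an irreducible representation, then $|\inner{N(x)e\xi,e\xi}|\leq2\mu$, as one sees by distinguishing the cases $\|e\xi\|\geq\alpha$ and $\|e\xi\|<\alpha$. The norm of a Hilbert space operator is at most twice its numerical radius, so $\|eN(x)e\|\leq4\mu$.

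Define $S\in\LL(A,B)$ by
\[
S(x)=T(x)+\eps\,\psi(x)\,he+h\,eN(x)e .
\]
Then $\|S-T\|\leq2\eps$. Since $e\xi_{\omega_0}=\xi_{\omega_0}$ and $\|h^*h\xi_{\omega_0}-\xi_{\omega_0}\|\leq\sqrt\gamma$,
\begin{align*}
\|S(1)\|\geq\re\inner{S(1)\xi_{\omega_0},h\xi_{\omega_0}}&\geq(1-\delta+\eps)(1-\gamma)+m-4\mu\sqrt\gamma\\
&\geq1+\eps+m-\tfrac{101}{100}\delta\geq1 .
\end{align*}
As $S$ does not satisfy \eqref{eq:good}, we must have $\|S\|>1+\eps+m-\delta/50$. So there are $y\in\UU(A)$ and unit vectors $\xi,\eta$ in an irreducible representation of $B$ with
\[
\re\inner{S(y)\xi,\eta}>1+\eps+m-\delta/50 .
\]
Multiplying $y$ and $\eta$ by the same scalar of modulus one, we arrange that $\psi(y)\geq0$. Define $r\geq 0$ by $r^2=1-\psi(y)\re\inner{he\xi,\eta}$. The last inequality becomes
\begin{equation}\label{eq:three}
\tfrac12D(y,\xi,\eta)+\eps r^2+\bigl(m-\re\inner{eN(y)e\xi,h^*\eta}\bigr)<\delta/50 .
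\end{equation}
The term in parentheses is at least $-5\mu$, which shows that $r\leq1/2$. Hence
\[
\|e\xi\|\geq\re\inner{he\xi,\eta}\geq1-r^2\geq\alpha .
\]
Thus $e\xi/\|e\xi\|$ defines a pure state $\omega\in U$. We identify the representation space with $H_\omega$, and this vector with $\xi_\omega$.

We have $\|\xi-e\xi\|^2\leq1-\|e\xi\|^2\leq2r^2$, $\|e\xi-\xi_\omega\|\leq r^2$ and $\re\inner{h\xi_\omega,\eta}\geq1-r^2$. Consequently,
\[
\|\xi-\xi_\omega\|\leq2r,\qquad\|\eta-h\xi_\omega\|\leq2r,\qquad\|h^*\eta-\xi_\omega\|\leq2r .
\]
Since $\inner{eN(y)e\xi,\xi}=\|e\xi\|^2\omega(N(y))$, it follows that
\[
|\inner{eN(y)e\xi,h^*\eta}-\omega(N(y))|\leq4\mu\cdot4r+2r^2\cdot2\mu\leq18\mu r\leq\tfrac12\eps r^2+162\,\eps\delta .
\]
Inserting this in \eqref{eq:three}, we obtain
\[
\tfrac12D_\omega(y,\xi,\eta)+\tfrac12\eps r^2+\re\omega(N(1-y))<\delta/40 .
\]
The third summand is at least $-2\gamma$, because $\re\nu(1-y)\geq0$ for every positive functional $\nu$. So each of the first two summands is less than $\delta/32$. In particular $r<t/4$, and \eqref{eq:competitor} follows.

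\medskip
\noindent\emph{Step 2. We apply Step 1 $n$ times, each time penalizing the unitaries already found.}

Let $f$ be the odd continuous function on $[-\pi,\pi]$ which equals $0$ on $[0,\tau]$, is affine on $[\tau,2\tau]$, and equals the identity on $[2\tau,\pi]$. Define a continuous function on the unit circle by $g(\exp(is))=\exp(if(s))$. Then $|g|=1$, $|g(\lambda)-\lambda|\leq\tau$, $|g(\lambda)-1|\leq|\lambda-1|$, and $g(\lambda)=1$ when $|\lambda-1|\leq\tau/2$. Hence
\begin{equation}\label{eq:q}
g(\lambda)-1=(\lambda-1)q(\lambda),\qquad\text{with $q$ continuous and }|q(\lambda)|\leq2|\lambda-1|/\tau .
\end{equation}

We construct nonempty open sets $U_0\supset U_1\supset\dots\supset U_n$ and, for $1\leq k\leq n$, elements $y_k\in\UU(A)$, $c_k,d_k\in B$ and $N_k\in\LL(A,B)$. To state their properties, write
\[
a_k=g(y_k)-1,\qquad\Gamma_k(x)=d_k^*T(x)c_k,
\]
and, for each $\omega\in P(B)$, fix a polar pair $(\Omega_k^\omega,\widetilde\Omega_k^\omega)$ for $\omega\circ\Gamma_k$. We require that, for all $\omega\in U_k$,
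\begin{enumerate}
\item[(i)] $\|c_k\xi_\omega-\xi_\omega\|<t$, \ $\|d_k\xi_\omega-h\xi_\omega\|<t$, \ and \ $D_\omega(y_k,c_k\xi_\omega,d_k\xi_\omega)<\delta/16$;
\item[(ii)] $\sum_{j<k}\re\omega(N_j(1-y_k))<\delta$;
\item[(iii)] $\|\omega\circ N_k-\nu_k^\omega\|\leq\gamma/n$, where $\nu_k^\omega(x)=\Lambda\inner{xa_k\Omega_k^\omega,a_k\Omega_k^\omega}$.
\end{enumerate}

Let us first record two consequences of (i). By \eqref{eq:polar}, for every unitary $z$,
\[
D_\omega(z,c_k\xi_\omega,d_k\xi_\omega)=\bigl(\|c_k\xi_\omega\|^2+\|d_k\xi_\omega\|^2-2\|\omega\circ\Gamma_k\|\bigr)+\|z\Omega_k^\omega-\widetilde\Omega_k^\omega\|^2 ,
\]
and the term in parentheses is nonnegative and independent of $z$. Comparing $z$ with $y_k$ gives
\begin{equation}\label{eq:stable}
D_\omega(z,c_k\xi_\omega,d_k\xi_\omega)^{1/2}\leq\tfrac14\sqrt\delta+\|(z-y_k)\Omega_k^\omega\|\qquad(z\in\UU(A)).
\end{equation}
Moreover, $D_\omega(1,c_k\xi_\omega,d_k\xi_\omega)\leq9t^2$ by \eqref{eq:lip} and \eqref{eq:base}. Taking $z=1$ and $z=y_k$ in the identity above, we get
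\begin{equation}\label{eq:small}
\|a_k\Omega_k^\omega\|\leq\|(y_k-1)\Omega_k^\omega\|\leq4t .
\end{equation}

Suppose now that the construction has been made for all $j<k$. By (iii), \eqref{eq:small} and \eqref{eq:mass}, Step~1 applies to $U=U_{k-1}$ and $N=\sum_{j<k}N_j$. It provides a pure state $\omega\in U_{k-1}$, a unitary $y_k$, and vectors which by transitivity can be written as $c_k\xi_\omega$ and $d_k\xi_\omega$. Conditions (i) and (ii) hold at this state. They are strict inequalities between weak$^*$ continuous functions of the state, so they hold on a nonempty open subset of $U_{k-1}$. Apply Lemma~\ref{lem:polar} to this subset and to $\Gamma_k$, with accuracy $\gamma/(4n\Lambda)$. We obtain a unitary $v_k$ and a smaller nonempty open set $U_k$. Since $\|a_k\|\leq2$, the operator
\[
N_k(x)=\Lambda\,\Gamma_k(v_ka_k^*xa_k)
\]
satisfies (iii). This completes the construction.

\medskip
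From now on we fix one $\omega\in U_n$, and we write $\xi_k=c_k\xi_\omega$, $\eta_k=d_k\xi_\omega$ and $\Omega_k=\Omega_k^\omega$. Let $\mathcal Z$ be the set of those $z\in\UU(A)$ for which $D_\omega(z,\xi_k,\eta_k)\leq\delta/4$ for some $k$. It contains $y_1,\dots,y_n$.

\medskip
\noindent\emph{Step 3. There is $\sigma\in\HH$ such that $\|\sigma\|=\eps^{-4}\sqrt\delta$ and $\|(z-1)\sigma\|\geq\sqrt\delta$ for all $z\in\mathcal Z$.}

Let $\mathcal C$ be the convex hull of $\{(z-1)^*(z-1):z\in\mathcal Z\}$, and suppose that some element of $\mathcal C$ has norm at most $\theta^4$. We regard the convex combination as the distribution of a random $z\in\mathcal Z$, to which we attach the corresponding vectors $(\xi_k,\eta_k)$. Then $\|1-\E z\|^2\leq\|\E(z-1)^*(z-1)\|\leq\theta^4$, and by (i) the other hypotheses of Lemma~\ref{lem:average} also hold. We obtain a unitary $w$ with $\|w-1\|\leq2\theta^2$, and vectors $\bar\xi,\bar\eta$ of norm at least $1-\gamma-t$, such that
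\[
2\|\bar\xi\|\,\|\bar\eta\|\bigl(1-\|T(w)\|\bigr)\leq D_\omega(w,\bar\xi,\bar\eta)\leq\delta/2+200\,\eps\delta\leq\delta .
\]
Then $\|T(w)\|\geq1-2\delta/3$, so $S=T(w\,\cdot)$ satisfies \eqref{eq:good}, contrary to our assumption.

Therefore $\mathcal C$ does not meet the open convex set of self-adjoint elements whose spectrum lies in $(-\infty,\theta^4)$. This set is stable under subtraction of positive elements, so a functional separating it from $\mathcal C$ is positive. Hence there is a state of $A$ which is at least $\theta^4$ on $\mathcal C$. Represent it by a unit vector of $\HH$, and multiply this vector by $\theta^{-2}\sqrt\delta$ to obtain $\sigma$.

\medskip
\noindent\emph{Step 4. For every $k$ there is a contraction $x_k'\in A'$ such that $\zeta_k=x_k'a_k\Omega_k$ satisfies $\re\inner{\zeta_k,\sigma}\geq\delta/200$.}

If not, Lemma~\ref{lem:bures}, applied to the unitary $g(y_k)$, gives $z'\in\UU(A)$ with
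\[
\|(z'-1)\sigma\|\leq\sqrt\delta/5\qquad\text{and}\qquad\|(z'-g(y_k))\Omega_k\|\leq\sqrt\delta/5 .
\]
Let $z=y_kg(y_k)^*z'$. Then $\|(z-y_k)\Omega_k\|\leq\sqrt\delta/5$, so $z\in\mathcal Z$ by \eqref{eq:stable}. On the other hand, $\|y_kg(y_k)^*-1\|\leq\tau$, and thus
\[
\|(z-1)\sigma\|\leq\sqrt\delta/5+\tau\|\sigma\|=(1/5+\eps)\sqrt\delta<\sqrt\delta .
\]
This contradicts Step~3.

\medskip
\noindent\emph{Step 5. The vectors $\zeta_k$ are almost orthogonal, which is impossible.}

By (ii) and (iii),
\[
\frac\Lambda2\sum_{j<k}\|(y_k-1)a_j\Omega_j\|^2=\sum_{j<k}\re\nu_j^\omega(1-y_k)\leq\delta+2\gamma\leq2t^2 .
\]
Since $y_k$ is normal, this gives $\|(y_k-1)^*a_j\Omega_j\|\leq2t\tau/n$ for $j<k$. Also $a_k=(y_k-1)q(y_k)$ and $\|q(y_k)\Omega_k\|\leq8t/\tau$, by \eqref{eq:q} and \eqref{eq:small}. As $x_j'$ and $x_k'$ commute with $A$, for $j<k$ we have
\[
|\inner{\zeta_j,\zeta_k}|=\bigl|\inner{x_j'(y_k-1)^*a_j\Omega_j,\ x_k'q(y_k)\Omega_k}\bigr|\leq16t^2/n .
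\]
Together with $\|\zeta_k\|\leq4t$, this yields $\|\zeta_1+\dots+\zeta_n\|^2\leq32nt^2$. By Step~4,
\[
\frac{n\delta}{200}\leq\|\sigma\|\sqrt{32n}\;t=\sqrt{32n}\;\eps^{-9/2}\,\delta .
\]
Thus $n\leq32\cdot200^2\,\eps^{-9}$, which is incompatible with $n\geq\eps^{-10}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Replacing $T$ by $T(u\,\cdot)$, we may suppose that $u=1$. Let $0<\delta_0\leq\eps_0^{100}$ be such that $\|T(1)\|\geq1-\delta_0$, and put $\delta_j=(99/100)^j\delta_0$ and $T_0=T$. Suppose that $\|T_j\|=1$ and $\|T_j(1)\|\geq1-\delta_j$. Apply Proposition~\ref{prop:step} to $T_j$, and divide the resulting operator by its norm, which lies between $1$ and $1+2\delta_j^{1/100}$. We get $T_{j+1}$ with
\[
\|T_{j+1}\|=1,\qquad\|T_{j+1}(1)\|\geq1-\delta_{j+1},\qquad\|T_{j+1}-T_j\|\leq4\delta_j^{1/100}.
\]
The sequence $(T_j)$ converges to an operator $S$ with $\|S(1)\|=\|S\|=1$ and $\|S-T\|\leq C\delta_0^{1/100}$, where $C$ is universal. Taking $\delta_0=c\,\eps^{100}$ with $c$ small enough proves the first assertion. The second one follows from it and the Russo-Dye theorem.
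\end{proof}

In the counterexample, localization works against us, as it does in the examples of Lindenstrauss \cite{Lind}. If an operator attains its norm at $x$, then $x$ can be changed at no cost on finite sets where $|x|<1$. We build an operator for which such a change, combined with a change on a short dyadic interval, always increases the norm.

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Let $X$ be either $C_0[0,\infty)$ or $C[0,\infty]$; the latter space is isometric to $C[0,1]$. Put $\rho=1-10^{-3}$ and $\kappa=10^{-6}$. Let $\DD_k$ be the family of half-open dyadic subintervals of $[0,1)$ of length $2^{-k}$, and let $\DD=\bigcup_{k\geq41}\DD_k$. For $F\in\DD$, let $h_F$ be the $L_2$-normalized Haar function supported by $F$.

Choose pairwise disjoint sets of integers $E_k\subset[k,\infty)$ with $|E_k|=2^k+1$. Identify $E_k$ with a cyclic group, and label its nontrivial characters as $\chi_F$, $F\in\DD_k$. For a bounded Borel function $x$ and $F\in\DD_k$, put
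\[
\alpha_F(x)=\int_0^1x\,h_F,\qquad\beta_F(x)=\frac1{|E_k|}\sum_{j\in E_k}x(j)\overline{\chi_F(j)} .
\]
Let $H=\ell_2$, with an orthonormal basis labelled $\{e_0\}\cup\{e_F:F\in\DD\}$, and define
\[
T(x)e_0=\sum_{F\in\DD}\alpha_F(x)e_F,\qquad T(x)e_F=\rho\,\beta_F(x)e_F .
\]
For $x\in X$, the numbers $\beta_F(x)=\beta_F(x-x(\infty))$ tend to zero, so $T(x)$ is compact.

If $\|x\|\leq1$, then
\[
\sum_{F\in\DD}|\alpha_F(x)|^2\leq1,\qquad\max_{F\in\DD_k}|\alpha_F(x)|^2\leq2^{-k},\qquad\sum_{F\in\DD_k}|\beta_F(x)|^2\leq1 .
\]
In particular, $\sum_F|\alpha_F(x)\beta_F(x)|^2\leq2^{-40}\leq\kappa^2$. For a unit vector $\xi$ with coordinates $\xi_0$ and $\xi_F$, the Cauchy-Schwarz inequality then gives
\begin{equation}\label{eq:norm}
\|T(x)\xi\|^2=\sum_F|\alpha_F(x)\xi_0+\rho\beta_F(x)\xi_F|^2\leq|\xi_0|^2+\rho^2(1-|\xi_0|^2)+\kappa .
\end{equation}

Every $S\in\LL(X,\LL(H))$ extends, with the same norm, to the bounded Borel functions, by integration against the measures which represent the functionals $\inner{S(\cdot)\xi,\eta}$. We use this extension without changing the notation. For $T$ it is given by the formulas above. Hence $T$ has the same norm on both choices of $X$. Testing on $\sum_{F\in\DD_{41}}\sign h_F$ and using \eqref{eq:norm}, we see that $1\leq\|T\|\leq1+\kappa$.

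\medskip
\noindent\emph{Claim. If $S\in\LL(X,\LL(H))$ and $\|S-T\|\leq\kappa$, then $S$ does not attain its norm at any $x$ with $|x(\infty)|<1$.}

Suppose that it does. Write $R=S-T$ and $s=\|S\|$, so that $1-\kappa\leq s\leq1+2\kappa$. The essential norm of $S(x)$ is at most $\kappa<s$, so there are unit vectors $\xi,\eta$ with $S(x)\xi=s\eta$ and $S(x)^*\eta=s\xi$. We have $\|T(x)\xi\|\geq1-2\kappa$, and \eqref{eq:norm} gives $(1-\rho^2)(1-|\xi_0|^2)\leq5\kappa$. Thus $|\xi_0|\geq1/2$.

Fix $k\geq41$ such that $|x|<1$ on $E_k$, and put $t=2^{-k/2}$. If $y$ is supported by $E_k$, then $x\pm\lambda y$ are contractions for small $\lambda>0$. Lemma~\ref{lem:local}, applied to $S/s$, shows that
\begin{equation}\label{eq:free}
S(y)\xi=0\qquad\text{and}\qquad S(y)^*\eta=0 .
\end{equation}

For $F\in\DD_k$, let $f_F$ be the function supported by $F$ such that $x+f_F=\pm\sign h_F$ on $F$. Since $\alpha_F(\sign h_F)=t$, the sign can be chosen so that $|\alpha_F(f_F)|\geq t$. The functions $f_F$ are disjointly supported and have norm at most $2$. Averaging over signs, we get
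\[
\sum_{F\in\DD_k}\|R(f_F)\xi\|^2\leq4\kappa^2,\qquad\sum_{F\in\DD_k}\|R(f_F)^*\eta\|^2\leq4\kappa^2 ,
\]
and a suitable choice of phases gives $\sum_{F\in\DD_k}|\inner{S(f_F)\xi,\eta}|\leq2s\leq3$. Each of these sums has $t^{-2}$ terms. By Markov's inequality there is $F\in\DD_k$ such that $f=f_F$ satisfies
\[
\|R(f)\xi\|\leq4\kappa t,\qquad\|R(f)^*\eta\|\leq4\kappa t,\qquad|\inner{S(f)\xi,\eta}|\leq12t^2 .
\]

Let $y$ be the function supported by $E_k$ such that $x+y=\chi_F$ on $E_k$. Then $x'=x+f+y$ is a contraction, and
\[
|\inner{T(f)\xi,e_F}|=|\xi_0\alpha_F(f)|\geq t/2,\qquad T(f)e_F=0,\qquad T(x')e_F=\rho e_F .
\]
Choose a multiple $u$ of $e_F$ with $\|u\|=30t$ and $\re\inner{T(f)\xi,u}\geq15t^2$. Using $S(x)\xi=s\eta$, $S(x)^*\eta=s\xi$ and \eqref{eq:free}, we obtain
\begin{align*}
0&\leq\tfrac s2\|\xi+u\|^2+\tfrac s2\|\eta+u\|^2-\re\inner{S(x')(\xi+u),\eta+u}\\
&=-\re\bigl(\inner{S(f)\xi,\eta}+\inner{S(f)\xi,u}+\inner{S(f)u,\eta}\bigr)+s\|u\|^2-\re\inner{S(x')u,u}\\
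&\leq\bigl(12-15+240\kappa+900(s-\rho+\kappa)\bigr)\,t^2<0 ,
\end{align*}
because $s-\rho+\kappa\leq10^{-3}+3\kappa$. This contradiction proves the Claim.

\medskip
For $X=C_0[0,\infty)$, the Claim says that no operator within distance $\kappa$ of $T$ attains its norm, which proves (a). For $X=C[0,\infty]$, the operator $T/\|T\|$ comes arbitrarily close to attaining its norm at unit vectors $x_0\in C_0[0,\infty)$. Every $x$ with $\|x-x_0\|<1$ satisfies $|x(\infty)|<1$. So, by the Claim, no operator within distance $\kappa/2$ of $T/\|T\|$ attains its norm at such an $x$. This proves (b).
\end{proof}

\end{document}
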